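# The fourth-order barrier for enhanced cloaking: existence and non-existence of S-vanishing structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Kang, Lee and Lim proposed to improve transformation-optics cloaks to arbitrary order by means of layered "S-vanishing structures", whose existence they left open. We settle the existence problem for the Helmholtz and Maxwell equations. At finitely many prescribed frequencies, such structures exist to every order. At low frequencies, which is the case the cloaking scheme needs, they exist only to order one.

For scalar waves the obstruction holds in every dimension $d\ge2$, for Lipschitz obstacles and bounded measurable anisotropic coatings. A medium whose forward scattering amplitude is $o(k^4)$ contains no obstacle and is a bi-Lipschitz change of variables of the vacuum. Consequently, the optimal visibility of the enhanced cloak with regularization parameter $\delta$ is of order $\delta^{d+2}$.

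## 1. Introduction

### 1.1. The problem

A regularized cloak blows up a hole of radius $\delta$ to a fixed size [10]. With a sound-hard hole in $\mathbb R^d$, its visibility is of order $\delta^d$. The enhancement scheme of [1, 2, 3] coats the hole before blowing it up, so as to cancel the leading scattering coefficients.

A *layered structure* is a pair of positive step functions $\mu(r),\varepsilon(r)$ on $1\le r\le2$, extended by $1$ for $r>2$. The number of layers and their radii are free. We consider the two settings of [2, 3]:

- **(H)** The equation $\operatorname{div}(\mu^{-1}\nabla u)+k^2\varepsilon u=0$ in $\mathbb R^2\setminus \overline{B_1}$, with the Neumann condition at $r=1$.
- **(M)** Maxwell's equations in $\mathbb R^3\setminus \overline{B_1}$, with a perfect conductor at $r=1$.

Separation of variables gives, for each mode, a system for a continuous pair $(u,p)$:
$$u'=b_1p,\qquad p'=b_2u. \tag{1}$$

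| mode | $b_1$ | $b_2$ | condition at $r=1$ |
|---|---|---|---|
| (H), $n\ge0$ | $\mu/r$ | $n^2/(\mu r)-k^2\varepsilon r$ | $p=0$ |
| (M), TE, $n\ge1$ | $\mu$ | $n(n+1)/(\mu r^2)-k^2\varepsilon$ | $u=0$ |
| (M), TM, $n\ge1$ | $\varepsilon$ | $n(n+1)/(\varepsilon r^2)-k^2\mu$ | $p=0$ |

The regular and outgoing vacuum solutions $u^{\rm reg},u^{\rm out}$ are $J_n(kr),H_n^{(1)}(kr)$ for (H), and $kr\,j_n(kr),\,kr\,h^{(1)}_n(kr)$ for (M). For $r>2$, $u$ is proportional to $u^{\rm reg}+s_n(k)u^{\rm out}$. Up to normalization, $s_n$ is the scattering coefficient of [2, 3].

The structure is *S-vanishing of order $N$*

- *at frequency $k$* if $s_n(k)=0$ for all modes with $n\le N$;
- *at low frequencies* if, for all those modes and as $k\to0$, $s_n=o(k^{2N})$ in case (H) and $s_n=o(k^{2N+1})$ in case (M).

### 1.2. Previous results

The main theorem of [2] states that a low-frequency structure of order $N$ yields a cloak with scattering amplitude $o(\delta^{2N})$. The paper [3] gives the Maxwell analogue. Both results are conditional on existence. Order one is the classical neutral coated disk or sphere, and beyond it the evidence is numerical. About the fixed-frequency problem, the authors write that they are "not able to show existence [...] even if it is quite important to do so" [2, §3].

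The static version has a positive answer to every order. This was proved by Sun and Deng [15] for radial structures, and by Deng, Liu and Tao [7] for classes of noncircular ones. At a fixed frequency, Bonnet-Ben Dhia, Chesnel and Nazarov [4] constructed penetrable inclusions that are invisible in finitely many directions.

On the negative side, causality sum rules restrict broadband invisibility. They give no obstruction here, because neutral inclusions are already non-causal scatterers (Norris [12]). Oksanen, Rakesh and Salo [13] proved that a *smooth* metric can be distinguished from the Euclidean one by its *full time-dependent response* to finitely many plane waves.

### 1.3. New results

**Theorem 1.** *In both settings (H) and (M):*

*(a) For every $N$ and every finite set $K\subset(0,\infty)$, some layered structure is S-vanishing of order $N$ at every $k\in K$.*

*(b) A layered structure that is S-vanishing of order $N\ge1$ at low frequencies exists if and only if $N=1$.*

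Thus the hypothesis of the enhancement theorems is never satisfied for $N\ge2$, in contrast with the static case.

For scalar waves, giving up symmetry and isotropy does not help. A *medium* in $\mathbb R^d$, $d\ge2$, consists of the following data:

- a bounded open Lipschitz set $D$, possibly empty, with $\overline D\subset B_R$ and $G=\mathbb R^d\setminus\overline D$ connected;
- a measurable real symmetric matrix field $a$ and a measurable function $\rho$ on $G$, with $\Lambda^{-1}I\le a\le\Lambda I$, $\Lambda^{-1}\le\rho\le\Lambda$, and $(a,\rho)=(I,1)$ outside $B_R$.

Let $u$ solve $\operatorname{div}(a\nabla u)+k^2\rho u=0$ in $G$, with the Neumann condition on $\partial D$ and with $u-e^{ik\theta\cdot x}$ outgoing. This problem is uniquely solvable for small $k>0$ by Lemma 6 below. By the analytic Fredholm theorem, it is uniquely solvable for all $k>0$ outside a discrete set. The scattering amplitude is
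$$A(k;\theta',\theta)=\int_{|x|=R'}\big(e^{-ik\theta'\cdot x}\,\partial_\nu u-u\,\partial_\nu e^{-ik\theta'\cdot x}\big),\qquad R'>R .$$
For $d=2$ this is the amplitude $A_\infty$ of [2].

Fix a set $\Theta$ of $d(d+1)/2$ unit vectors such that the matrices $\theta\otimes\theta$, $\theta\in\Theta$, span the symmetric matrices.

**Theorem 2.** *For every medium, exactly one of the following holds.*

*(i) $D=\emptyset$, and there is a bi-Lipschitz homeomorphism $F$ of $\mathbb R^d$, equal to the identity outside $B_R$, such that*
$$DF\,a\,DF^T=\rho I,\qquad \rho=|\det DF|\quad\text{a.e.}$$
*That is, $F$ pushes $(a,\rho)$ forward to $(I,1)$, and $A\equiv0$.*

*(ii) There are $\theta\in\Theta$ and $c>0$ such that $|A(k;\theta,\theta)|\ge ck^4$ for all small $k>0$.*

The *enhanced cloak* built from a medium is obtained by shrinking it to $(\delta D,a(\cdot/\delta),\rho(\cdot/\delta))$ and then pushing forward by a bi-Lipschitz blow-up map that is the identity outside a ball.

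**Corollary 3 (optimal rate).** *Fix a frequency $\omega>0$. For every medium with $D\ne\emptyset$, the enhanced cloak satisfies $\sup_{\theta,\theta'}|A(\omega;\theta',\theta)|\ge c\,\delta^{d+2}$ for small $\delta$. A ball with a suitable single isotropic layer achieves $O(\delta^{d+2})$.*

**Corollary 4 (broadband cloaking needs unbounded contrast).** *Fix $D\neq\emptyset$, $R$, $\Lambda$ and a nonempty open interval $J\subset(0,\infty)$. There is $c>0$ such that every medium with these data satisfies $\sup_{k\in J}\max_{\theta\in\Theta}|A(k;\theta,\theta)|\ge c$.*

**Corollary 5 (no perfect nonsingular thermal cloak).** *Consider $\rho\,\partial_tu=\operatorname{div}(a\nabla u)$ in $G\cap B_R$, with $\partial D$ insulated and zero initial data. If the Dirichlet-to-Neumann map on $(0,\infty)\times\partial B_R$ equals that of the homogeneous ball, then (i) holds.*

No continuity of the coefficients is assumed. In this class, uniqueness fails for the static Calderón problem when $d\geq3$; see [5].

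Throughout, the materials are lossless and independent of frequency, as in [2, 3]. We make no claim about non-radial Maxwell structures.

### 1.4. Method

Nguyen and Nguyen [11] analyse thermal cloaks by undoing the blow-up and passing to the frequency domain. They then identify a small inclusion at a given frequency with a unit inclusion at low frequency, and control the inclusion by energy estimates alone. We use this reduction in the opposite direction, to obtain lower bounds.

Our trial field is a plane wave in harmonic coordinates, and the resulting identity (6) is a form of Kohn's variational principle in scattering theory. The sign that emerges is analogous to the sign of the Burnett tensor in periodic homogenization, found by Conca, Orive and Vanninathan [6]. Maxwell's equations need a separate argument, based on an invariant region for a Riccati system. Theorem 1(a) combines the blow-up map with isotropic lamination, as in [8], and with a finite-dimensional correction in the spirit of [4].

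## 2. The forward amplitude at low frequency

Let $F=(F_1,\dots,F_d)$ be the harmonic coordinates of the medium:
$$\int_Ga\nabla F_j\cdot\nabla\psi=0\quad\text{for all }\psi\in H^1(G)\text{ with bounded support},\qquad F_j-x_j=O(|x|^{1-d}). \tag{2}$$
The Lax–Milgram lemma produces $F_j-x_j$ with gradient in $L^2(G)$. This function is harmonic with zero flux outside $B_R$, so it has the stated decay after a constant is subtracted. By the De Giorgi–Moser estimate, $F$ is locally bounded up to $\partial D$.

For a unit vector $\theta$, put
$$F_\theta=\theta\cdot F,\qquad f=F_\theta-\theta\cdot x,\qquad q_\theta=a\nabla F_\theta\cdot\nabla F_\theta-\rho .$$

### 2.1. Reduction to a small inclusion

Set $\delta=k$ and shrink the medium by $\delta$, so that the frequency becomes $1$. Write
$$B=B_1,\quad \Omega_\delta=B\cap\delta G,\quad a_\delta=a(\cdot/\delta),\quad \rho_\delta=\rho(\cdot/\delta),\quad U=e^{i\theta\cdot x},$$
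and assume $6R\delta<1$. We use $\|\cdot\|$ for the norms of $H^1(\Omega_\delta)$ and its antidual.

Let $\mathcal N$ be the outgoing exterior Dirichlet-to-Neumann map on $\partial B$. It has the standard property $\operatorname{Re}\langle\mathcal Nv,v\rangle\le0$, which follows from the monotonicity of $|H^{(1)}_\nu|$. Define
$$\mathcal B_\delta(v,\psi)=\int_{\Omega_\delta}(a_\delta\nabla v\cdot\nabla\bar\psi-\rho_\delta v\bar\psi)-\langle\mathcal Nv,\psi\rangle .$$
The rescaled field $u_\delta=u(\cdot/\delta)$ solves $\mathcal B_\delta(u_\delta,\psi)=\langle\partial_\nu U-\mathcal NU,\psi\rangle$. Moreover,
$$\operatorname{Re}\mathcal B_\delta(v,v)\ge\Lambda^{-1}\|v\|^2-2\Lambda\|v\|_{L^2}^2. \tag{3}$$

Take an extension operator $H^1(G\cap B_R)\to H^1(B_R)$ that preserves constants. Rescaling it gives extension operators $H^1(\Omega_\delta)\to H^1(B)$ that are bounded uniformly in $\delta$.

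**Lemma 6.** *Let $\delta_j\to0$, and let $v_j\in H^1(\Omega_{\delta_j})$ be bounded. Suppose that $\mathcal B_{\delta_j}(v_j,\psi)\to0$ for every $\psi\in C^\infty(\overline B)$ vanishing near $0$. Then $\|v_j\|_{L^2}\to0$.*

*Moreover, $\mathcal B_\delta$ is invertible for small $\delta$, and $\|v\|\asymp\|\mathcal B_\delta(v,\cdot)\|$ uniformly in $\delta$.*

*Proof.* Any weak limit point of the extensions of $v_j$ solves the homogeneous vacuum problem against test functions vanishing near $0$. These are dense in $H^1(B)$ because $d\ge2$. The limit therefore extends to an entire outgoing solution, and so it is zero. Rellich's compactness theorem gives the first claim.

A sequence with $\|v_j\|=1$ and $\|\mathcal B_{\delta_j}(v_j,\cdot)\|\to0$ would now contradict (3). Finally, (3) shows that $\mathcal B_\delta$ is Fredholm of index zero. ∎

### 2.2. The lower bound

**Proposition 7.** *Suppose $q_\theta\not\equiv0$. There are $c_\theta\in\mathbb R$ and $c>0$ such that, as $k\to0$,*
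$$\operatorname{Re}A(k;\theta,\theta)=c_\theta k^2-E(k),\qquad E(k)\ge ck^4,\qquad E(k)=o(k^2).$$
*In particular, whether or not $c_\theta=0$, we have $\liminf_{k\to0}k^{-4}|A(k;\theta,\theta)|>0$.*

*Proof.* Put $m=3$ if $d=2$ and $f=O(|x|^{-2})$, and put $m=d$ otherwise. Then $f=O(|x|^{1-m})$ and $\nabla f=O(|x|^{-m})$.

**Step 1: the trial field.** Take a real $\chi\in C_c^\infty(B)$ equal to $1$ on $B_{1/2}$. Set
$$f_\delta=\delta f(\cdot/\delta),\qquad \Phi=\theta\cdot x+\chi f_\delta,\qquad V=e^{i\Phi},\qquad v=V-u_\delta .$$
Since $V=U$ near $\partial B$, we have $\mathcal B_\delta(v,\psi)=g(\psi)$, where
$$g(\psi)=\int_{\Omega_\delta}(a_\delta\nabla V\cdot\nabla\bar\psi-\rho_\delta V\bar\psi)-\int_{\partial B}\partial_\nu U\,\bar\psi .$$
For smooth $\psi$,
$$a_\delta\nabla V\cdot\nabla\bar\psi=i\,a_\delta\nabla\Phi\cdot\nabla(V\bar\psi)+(a_\delta\nabla\Phi\cdot\nabla\Phi)V\bar\psi .$$
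Together with (2), this gives $g(\psi)=\int_{\Omega_\delta}g_\delta\bar\psi$, where
$$g_\delta=\big(a_\delta\nabla\Phi\cdot\nabla\Phi-\rho_\delta-i\,1_{\{|x|>1/2\}}\Delta\Phi\big)V.$$
In particular,
$$g_\delta=q_\theta(\cdot/\delta)\,V\ \text{ for }|x|<\tfrac12,\qquad |g_\delta(x)|\le C(\delta/|x|)^m\ \text{ for }|x|\ge2R\delta. \tag{4}$$

**Step 2: the size of the residual.** We claim that
$$\|g\|\ge c\,\delta^{(d+2)/2},\qquad \delta^m=o(\|g\|),\qquad \|g\|=o(\delta^{d/2}). \tag{5}$$

Test with $\psi=\zeta(\cdot/\delta)$, where $\zeta\in C_c^\infty(\mathbb R^d)$ is real and not identically zero on $G$. By (4),
$$g(\psi)=\delta^d\Big(\int_Gq_\theta\zeta+o(1)\Big),\qquad \|\psi\|=\delta^{d/2-1}\big(\|\nabla\zeta\|_{L^2(G)}+o(1)\big).$$
Hence
$$\liminf_{\delta\to0}\delta^{-(d+2)/2}\|g\|\ \ge\ M:=\sup_\zeta\frac{|\int_Gq_\theta\zeta|}{\|\nabla\zeta\|_{L^2(G)}}>0 .$$
This proves the first claim. It also proves the second when $m>(d+2)/2$.

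The remaining case is $d=m=2$, where it suffices to show that $M=\infty$. In complex notation, $f=\operatorname{Re}(\beta/z)+O(|z|^{-2})$ with $\beta\ne0$. In polar coordinates, therefore,
$$q_\theta=2\theta\cdot\nabla f+|\nabla f|^2=r^{-2}\gamma(\varphi)+O(r^{-3}),$$
where $\gamma$ is a nonzero trigonometric polynomial. Take $\zeta=\gamma(\varphi)\zeta_L(\log r)$, supported outside $B_{2R}$, where $\zeta_L$ is a cutoff equal to $1$ on an interval of length $L$ with transitions of length one. Then $\int q_\theta\zeta\ge cL-C$ and $\|\nabla\zeta\|_{L^2}^2\le C(L+1)$. Letting $L\to\infty$ gives $M=\infty$.

For the third claim, fix $\ell>2$ with $H^1(B)\subset L^\ell(B)$, and let $\ell'\in(1,2)$ be the conjugate exponent. Let $\sigma$ be a cutoff equal to $1$ on $B_{2R\delta}$ and supported in $B_{3R\delta}$, with $|\nabla\sigma|\le C/\delta$. By (4) and Hölder's inequality,
$$|g((1-\sigma)\psi)|\le C\delta^{d/\ell'}\|\psi\| .$$
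By (2),
$$g(\sigma\psi)=\int_{\Omega_\delta}\big(i(V-1)\,a_\delta\nabla\Phi\cdot\nabla(\sigma\bar\psi)-\rho_\delta V\sigma\bar\psi\big).$$
On $\Omega_\delta\cap B_{3R\delta}$ we have $|V-1|\le C\delta$ and $\|\nabla\Phi\|_{L^2}\le C\delta^{d/2}$. Thus
$$|g(\sigma\psi)|\le C\delta^{d/2}\big(\delta\|\psi\|+\|\psi\|_{L^2(\Omega_\delta\cap B_{3R\delta})}\big)\le C\big(\delta^{d/2+1}+\delta^{d/\ell'}\big)\|\psi\|.$$
This proves (5).

**Step 3: an exact identity.** Test the equation for $u_\delta$ with $\bar V$. Since $a$ and $\rho$ are real, we obtain
$$\delta^{d-2}A(\delta;\theta,\theta)=\int_{\partial B}(\bar U\partial_\nu u_\delta-u_\delta\partial_\nu\bar U)=\overline{g(u_\delta)}=\overline{g(V)}-\overline{\mathcal B_\delta(v,v)}. \tag{6}$$

Since $|V|=1$ and $\int_{\partial B}\theta\cdot\nu=0$,
$$g(V)=\int_{\Omega_\delta}(a_\delta\nabla\Phi\cdot\theta-\rho_\delta)+\int_{\Omega_\delta}a_\delta\nabla\Phi\cdot\nabla(\chi f_\delta).$$
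By the divergence theorem on $B\setminus B_{R\delta}$, the first integral equals $c_\theta\delta^d$, where
$$c_\theta=\int_{G\cap B_R}(a\nabla F_\theta\cdot\theta-\rho)-\int_{\partial B_R}f\,\theta\cdot\nu .$$
By (2), the second integral equals $-\int\nabla((1-\chi)f_\delta)\cdot\nabla(\chi f_\delta)=O(\delta^{2m})$. In view of (5),
$$g(V)=c_\theta\delta^d+o(\|g\|^2).$$

**Step 4: the sign.** Lemma 6 gives $\|v\|\asymp\|g\|$. If $\psi$ is smooth and vanishes near $0$, then (4) and (5) give $g(\psi)=O(\delta^m)=o(\|g\|)$. The first part of Lemma 6, applied to $v/\|g\|$, therefore yields $\|v\|_{L^2}=o(\|g\|)$. By (3),
$$\operatorname{Re}\mathcal B_\delta(v,v)\asymp\|g\|^2 .$$
Now (6) gives the asserted formula with $E(\delta)\asymp\delta^{2-d}\|g\|^2$, and (5) gives both bounds on $E$. ∎

## 3. Rigidity: proof of Theorem 2

In case (i) the total field is $e^{ik\theta\cdot F}$, so $A\equiv0$ and (ii) fails.

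Conversely, suppose that (ii) fails. By Proposition 7, $q_\theta=0$ for all $\theta\in\Theta$. Hence
$$DF\,a\,DF^T=\rho I\quad\text{a.e. in }G. \tag{7}$$
This equation does not determine the sign of $\det DF$, so we must rule out folds as well as holes.

We use the Černavskii–Väisälä theorem ([16]; see also [14, Ch. I]). *If a continuous map from a domain of $\mathbb R^d$ to $\mathbb R^d$ is open and has discrete fibres, then its branch set and the image of that set have topological dimension at most $d-2$.* The branch set consists of the points where the map is not a local homeomorphism. It follows that the complement of the branch set is dense and connected, so the map has constant orientation there. It also follows that the image of the branch set has empty interior.

**Step 1: behaviour at infinity.** Outside $\overline{B_R}$, each $F_j$ is harmonic and $|\nabla F_j|=1$. Thus
$$0=\Delta|\nabla F_j|^2=2|D^2F_j|^2,$$
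and (2) gives $F(x)=x$ there. By (7), $DF$ is bounded. As $G$ is a Lipschitz exterior domain, $F$ extends to a proper map on $\overline G$ with some Lipschitz constant $L$.

**Step 2: $F$ preserves measure.** Let $O$ be an open ball or $\mathbb R^d$, and let $W$ be relatively open and closed in $F^{-1}(O)$. For $h\in C_c^\infty(O)$, the function $1_W\,(h\circ F)$ is admissible in (2). By (7),
$$0=\int_Wa\nabla F_j\cdot\nabla(h\circ F)=\int_W\rho\,(\partial_jh)\circ F,\qquad j=1,\dots,d .$$
So the push-forward of $\rho1_W\,dx$ under $F$ is a constant multiple $c_W\,dy$ of Lebesgue measure on $O$. Taking $O=\mathbb R^d$ and $W=\overline G$, and using Step 1, we find
$$\int_{F^{-1}(E)}\rho=|E|\quad\text{for all Borel sets }E. \tag{8}$$

**Step 3: fibres are finite.** Suppose that $x_1,\dots,x_n\in\overline G$ are distinct and have the same image $y$. For small $r$, the sets $G\cap B(x_i,r)$ are disjoint, have measure at least $cr^d$, and are mapped into $B(y,Lr)$. Then (8) bounds $n$.

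**Step 4: $F:\overline G\to\mathbb R^d$ is open.** Let $x_0\in\overline G$. By Step 3, for small $r$ the compact set $F(\overline G\cap\partial B(x_0,r))$ misses some ball $O$ centred at $F(x_0)$.

The set $W=F^{-1}(O)\cap B(x_0,r)$ is open and closed in $F^{-1}(O)$ and has positive measure. Thus $c_W>0$, and $F(W)$ is dense in $O$. But $F(W)=O\cap F(\overline G\cap\overline{B(x_0,r)})$ is also closed in $O$. Hence $F(W)=O$.

**Step 5: there is no obstacle.** Suppose $D\ne\emptyset$. Let $\Psi$ be a bi-Lipschitz chart from $\{|x|<1,\ x_d\ge0\}$ onto a relatively open neighbourhood in $\overline G$ of a point of $\partial D$. By Steps 3 and 4, the map
$$(x',x_d)\mapsto F(\Psi(x',|x_d|))$$
is open on the unit ball and has finite fibres. It is invariant under $x_d\mapsto-x_d$. It therefore has opposite orientations at mirror points outside its branch set, which contradicts the Černavskii–Väisälä theorem.

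**Step 6: $F$ is bi-Lipschitz.** Now $F:\mathbb R^d\to\mathbb R^d$ is the identity near infinity. It therefore has degree one, is onto, and preserves orientation off its branch set. Every point outside the image of the branch set thus has exactly one preimage.

If some point had two preimages, openness would give an open set of such points, which is impossible. So $F$ is a homeomorphism. The area formula and (8) give $\rho=|\det DF|$.

Finally, let $r=|F(x)-F(x')|$. The preimage of the segment $[F(x),F(x')]$ is a curve joining $x$ to $x'$. Its $r/L$-neighbourhood has volume at least $cr^{d-1}|x-x'|$, as one sees by slicing orthogonally to $x-x'$. This neighbourhood lies in $F^{-1}(B(F(x),2r))$, which has volume at most $Cr^d$ by (8). Hence $|x-x'|\le Cr$, and (i) holds. ∎

## 4. Consequences for scalar waves

### 4.1. Radial media

Let $D=B_1$ and $R=2$, with $a$ and $\rho$ scalar and radial. Spherical harmonics of different degrees then decouple. For $n_0\ge1$,
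$$\text{the degrees }n\ge n_0\text{ contribute }O(k^{2n_0})\text{ to }A,\text{ uniformly in }\theta,\theta'. \tag{9}$$

Indeed, by Taylor's formula, the part of a plane wave in these degrees has Cauchy data of size $O(k^{n_0})$ on $\partial B_2$. Functions on $B_2\setminus B_1$ containing only these degrees satisfy $\int|\nabla v|^2\ge\frac14\int|v|^2$. The variational problem on them is therefore uniformly bounded and coercive for small $k$. So the corresponding part of the total field also has Cauchy data of size $O(k^{n_0})$, and (9) follows.

Now take the neutral layer
$$a=\frac{2^d+(d-1)^{-1}}{2^d-1},\qquad\rho=\frac{2^d}{2^d-1}\qquad(1<r<2). \tag{10}$$
Let $y_n(k)$ be the value of $a\,\partial_ru/u$ at $r=2$ for the degree-$n$ solution in the shell with the Neumann condition at $r=1$. Define $y_n^{\rm reg}$ and $y_n^{\rm out}$ in the same way from the vacuum solutions. Degree $n$ contributes
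$$(y_n-y_n^{\rm reg})\,\frac{y_n^{\rm reg}-y_n^{\rm out}}{y_n-y_n^{\rm out}}\int_{\partial B_2}U_n\overline{U_n'}$$
to $A$. Here $U_n,U_n'=O(k^n)$ are the degree-$n$ parts of the two plane waves.

Both $y_n$ and $y_n^{\rm reg}$ are analytic in $k^2$ near $0$. The identity $\int_{B_2\setminus B_1}\rho=|B_2|$ gives $y_0-y_0^{\rm reg}=O(k^4)$. The static solution $r+r^{1-d}/(d-1)$ gives $y_1(0)=\frac12$, so $y_1-y_1^{\rm reg}=O(k^2)$.

For $n=0,1$ the fraction tends to $1$, because $|y_n^{\rm reg}-y_n^{\rm out}|\ge c/|\log k|$. Together with (9) for $n_0=2$, this proves that $A=O(k^4)$ for the layer (10).

### 4.2. Proof of Theorem 1(b) for (H)

The Jacobi–Anger expansion and the Wronskian of $J_n$ and $H_n^{(1)}$ give
$$A(k;\theta',\theta)=4i\sum_{n\in\mathbb Z}s_{|n|}(k)e^{in\varphi},$$
where $\varphi$ is the angle between $\theta$ and $\theta'$. So the layer (10), which has $\mu=3/5$ and $\varepsilon=4/3$, is of order one.

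A structure of order $N\ge2$ would have $s_0,s_1,s_2=o(k^4)$. By (9) with $n_0=3$, it would have $A=o(k^4)$. This contradicts Theorem 2, since $D\ne\emptyset$. ∎

### 4.3. Proofs of the corollaries

*Corollary 3.* The blow-up map does not change the exterior field. By scaling, the amplitude of the cloak is $\delta^{d-2}A(\delta\omega;\theta',\theta)$, where $A$ is the amplitude of the original medium. Apply Theorem 2 and §4.1. ∎

*Corollary 4.* Suppose that the supremum tends to zero along a sequence of media $(a_j,\rho_j)$. Pass to a subsequence such that $\rho_j\to\rho$ weakly-* and $a_j$ H-converges to $a$; see [9]. The limit is a medium with the same $D,R,\Lambda$. We use the following property of H-convergence: if $u_j\rightharpoonup u$ in $H^1$ and $\operatorname{div}(a_j\nabla u_j)$ is bounded in $L^2$, then $a_j\nabla u_j\rightharpoonup a\nabla u$.

Fix $k\in J$ outside the countably many exceptional frequencies of these media and of their limit. The total fields $u_j$ are bounded in $H^1(G\cap B_{2R})$. Otherwise, after normalization, a subsequence would converge weakly to a solution of the homogeneous limit problem, hence to zero. This contradicts Gårding's inequality.

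Thus $u_j$ converges weakly to the total field of the limit medium, and the amplitudes converge. For $\theta\in\Theta$, the limit amplitude $A(k;\theta,\theta)$ vanishes for all but countably many $k\in J$. It is meromorphic near $(0,\infty)$, so it vanishes for small $k$. This contradicts Theorem 2. ∎

*Corollary 5.* Take the Laplace transform in time. The Dirichlet-to-Neumann maps of $-\operatorname{div}(a\nabla)+\tau\rho$ and $-\Delta+\tau$ on $\partial B_R$ then agree for all $\tau>0$. Both are analytic near $\tau=0$, so they also agree at $\tau=-k^2$ for small $k$.

Each plane wave outside $B_R$ therefore extends to a solution in $G$. Thus $A=0$ for small $k$, and Theorem 2 gives (i). ∎

## 5. Proof of Theorem 1(b) for Maxwell's equations

Let $Y_n(r,k)=p/u$ for the TE mode, and let $Z_n(r,k)=p/u$ for the TM mode. At $k=0$ both are finite and positive for $r>1$. For fixed $r>1$, both are analytic in $k^2$ near $0$. Matching at $r=2$ gives
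$$s_n^{TE}=-\frac{u^{\rm reg}}{u^{\rm out}}\cdot\frac{Y_n-Y_n^{\rm reg}}{Y_n-Y_n^{\rm out}}\bigg|_{r=2},$$
and the same formula holds for $s_n^{TM}$ with $Z_n$ in place of $Y_n$. At $r=2$ and as $k\to0$,
$$\Big|\frac{u^{\rm reg}}{u^{\rm out}}\Big|\asymp k^{2n+1},\qquad Y_n^{\rm out}\to-\frac n2,\qquad Y_n^{\rm reg}=\frac{n+1}2-\frac{2k^2}{2n+3}+O(k^4).$$

Order one therefore means $Y_1(2,0)=Z_1(2,0)=1$. For a single layer, the static solutions are $r^2-1/r$ (TE) and $r^2+2/r$ (TM). So the choice $\mu=17/14$, $\varepsilon=7/10$ has order one.

From now on, $Y_n$ and $Z_n$ denote the values at $k=0$. Let $u$ and $w$ be the first components of the static TE and TM solutions with $n=1$. Differentiating (1) with respect to $k^2$ gives
$$P:=-\partial_{k^2}Y_1\big|_{k=0}=u^{-2}\int_1^r\varepsilon u^2,\qquad Q:=-\partial_{k^2}Z_1\big|_{k=0}=w^{-2}\int_1^r\mu w^2 .$$
A structure of order $N\ge2$ would satisfy
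$$Y_1=Z_1=1,\qquad Y_2=Z_2=\tfrac32,\qquad P=Q=\tfrac25\qquad\text{at }r=2. \tag{11}$$
We show that this state cannot be reached.

**Reduction to two variables.** Put $h=3Y_1-Y_2$ and $\tilde h=3Z_1-Z_2$. The Riccati equation $Y_n'=n(n+1)/(\mu r^2)-\mu Y_n^2$ and its TM analogue give
$$h'=\mu(6Y_1^2-6Y_1h+h^2),\qquad \tilde h'=\varepsilon(6Z_1^2-6Z_1\tilde h+\tilde h^2).$$
We also have
$$P'=\varepsilon-2\mu Y_1P,\qquad Q'=\mu-2\varepsilon Z_1Q .$$

As $r\downarrow1$, we have $Y_n\sim1/(\mu(r-1))$ and $Q\sim\mu(r-1)$, while $Z_n$ and $P$ tend to $0$. In particular, $h>0$ near $r=1$ and $\tilde h(1)=0$. The equations for $h$ and $\tilde h$ have positive source terms $6\mu Y_1^2$ and $6\varepsilon Z_1^2$, so both functions are positive on $(1,2]$. We may therefore define
$$\xi=\sqrt{hQ},\qquad\eta=\sqrt{\tilde hP},\qquad\text{with }(\xi^2,\eta^2)\to(2,0)\text{ as }r\downarrow1 .$$

Write $\alpha=\mu Y_1>0$ and $\beta=\varepsilon Z_1>0$. Then
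$$(\xi^2)'=\mu\big(6QY_1^2+h(1+\xi^2)\big)-6\alpha\xi^2-2\beta\xi^2 .$$
By the arithmetic–geometric mean inequality, $6QY_1^2+h(1+\xi^2)\ge2Y_1\xi\sqrt{6(1+\xi^2)}$. Together with the symmetric computation for $\eta$, this gives
$$\xi'\ge\alpha\big(\sqrt{6(1+\xi^2)}-3\xi\big)-\beta\xi,\qquad \eta'\ge\beta\big(\sqrt{6(1+\eta^2)}-3\eta\big)-\alpha\eta. \tag{12}$$

**An invariant region.** Set
$$\lambda=\frac{25\xi^2+30\xi\eta+25\eta^2}{48}.$$
Then $\lambda\to25/24$ as $r\downarrow1$. On the other hand, (11) would give $\xi^2=\eta^2=3/5$ at $r=2$, and hence $\lambda(2)=1$.

By (12),
$$\lambda'\ge\tfrac5{24}\big(\alpha\,\Gamma(\xi,\eta)+\beta\,\Gamma(\eta,\xi)\big),$$
where
$$\Gamma(\xi,\eta)=(5\xi+3\eta)\sqrt{6(1+\xi^2)}-(15\xi^2+12\xi\eta+5\eta^2).$$
Since $6(\lambda+\xi^2)=(73\xi^2+30\xi\eta+25\eta^2)/8$, expanding gives the identity
$$6(\lambda+\xi^2)(5\xi+3\eta)^2-(15\xi^2+12\xi\eta+5\eta^2)^2=\tfrac58(\xi-\eta)^2(5\xi^2+22\xi\eta+5\eta^2).$$
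The right side is nonnegative. Wherever $\lambda\ge1$, it follows that
$$\Gamma(\xi,\eta)\ge-\sqrt6\,(5\xi+3\eta)\big(\sqrt{\lambda+\xi^2}-\sqrt{1+\xi^2}\big)\ge-\tfrac{\sqrt6}2(5\xi+3\eta)(\lambda-1).$$
The same holds with $\xi$ and $\eta$ interchanged.

Choose $r_0\in(1,2)$ with $\lambda(r_0)>1$. The functions $\alpha,\beta,\xi,\eta$ are bounded on $[r_0,2]$. Hence $(\lambda-1)'\ge-C(\lambda-1)$ almost everywhere on that interval, as long as $\lambda\ge1$. Gronwall's inequality gives $\lambda(2)>1$, so (11) is impossible. ∎

## 6. Proof of Theorem 1(a)

Let $\mathcal I$ be the finite set of pairs consisting of a mode with $n\le N$ and a frequency $k\in K$. A nonzero real solution of (1) determines a point $[u:p]\in\mathbb{RP}^1$ at each radius. The solutions satisfying the core condition thus define a path $z(r)$ in the torus $(\mathbb{RP}^1)^{\mathcal I}$.

Let $z^{\rm reg}(r)$ be the path of the regular vacuum solutions. We need a structure with $z(2)=z^{\rm reg}(2)$.

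**Step 1: layers in $[1,3/2]$ can bring $z(3/2)$ arbitrarily close to $z^{\rm reg}(3/2)$.**

Let $0<\delta<1$. The vacuum solution satisfying the core condition at radius $\delta$ is $u^{\rm reg}+t_\delta\operatorname{Im}u^{\rm out}$. The small-argument asymptotics of Bessel functions show that $t_\delta\to0$ as $\delta\to0$. So the states of these solutions at radius $3/2$ tend to $z^{\rm reg}(3/2)$.

Fix a small $\delta$ and compose these solutions with the inverse blow-up map
$$\phi(r)=\delta+(3-2\delta)(r-1),\qquad\phi:[1,3/2]\to[\delta,3/2].$$
The compositions satisfy the core condition at $r=1$. They solve (1) with the following replacements in the table:

- For (H), the pair $(\mu,1/\mu)$ is replaced by $(r\phi'/\phi,\ r\phi'/\phi)$, and $\varepsilon$ by $\phi\phi'/r$.
- For (M), both pairs $(\mu,1/\mu)$ and $(\varepsilon,1/\varepsilon)$ are replaced by $(\phi',\ r^2\phi'/\phi^2)$.

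Since $r\phi'-\phi=3-3\delta>0$, each replacement pair $(\kappa_1,\kappa_2)$ satisfies $\kappa_1\kappa_2=(r\phi'/\phi)^2>1$. The two positive numbers
$$\kappa_1\pm\sqrt{\kappa_1^2-\kappa_1/\kappa_2}$$
have mean $\kappa_1$, and their reciprocals have mean $\kappa_2$.

Alternate these two values, frozen on each cell of a fine partition, on layers of equal thickness. In case (H), approximate $\varepsilon$ uniformly by step functions. We obtain layered structures whose coefficients $b_1,b_2$ are bounded and converge weakly-* to the transformed ones, simultaneously for all elements of $\mathcal I$. By the integral form of (1) and the Arzelà–Ascoli theorem, the solutions converge uniformly. This proves Step 1.

**Step 2: layers in $[3/2,2]$ can carry every state near $z^{\rm reg}(3/2)$ exactly to $z^{\rm reg}(2)$.**

Solve (1) backwards from the regular vacuum data at $r=2$. This maps the coefficients $(\mu,\varepsilon)$ on $[3/2,2]$ to a state at $r=3/2$. By the inverse function theorem, it suffices to show that the differential of this map at $(1,1)$ is onto when restricted to some finite-dimensional space of step functions.

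Write $(u_0,p_0)$ for the regular vacuum solution, and let dots denote first variations. Then
$$(\dot p\,u_0-\dot u\,p_0)'=\dot b_2u_0^2-\dot b_1p_0^2 .$$
Up to nonzero factors, the components of the differential are therefore the following functionals, with integrals over $[3/2,2]$:
$$\text{(H): }\int\dot\varepsilon\,J_n(kr)^2\,r\,dr,\qquad \text{TE: }\int(\dot\varepsilon\,k^2w_{nk}^2+\dot\mu\,e_{nk})\,dr,\qquad \text{TM: }\int(\dot\mu\,k^2w_{nk}^2+\dot\varepsilon\,e_{nk})\,dr .$$
Here $w_{nk}=kr\,j_n(kr)$ and $e_{nk}=(w_{nk}')^2+n(n+1)w_{nk}^2/r^2$. Step functions are dense in $L^1$, so it remains to prove that the kernels are linearly independent. By analyticity, any linear relation among them holds for all $r>0$.

*Case (H).* Suppose that $\sum c_{nk}J_n(kr)^2=0$. Neumann's formula
$$J_n(x)^2=\frac1\pi\int_0^\pi J_0\big(2x\sin\tfrac\varphi2\big)\cos n\varphi\,d\varphi$$
gives $\int J_0(tr)\,d\nu(t)=0$ for all $r$. Here $\nu=\sum_k\nu_k$, and $\nu_k$ is the image of $\sum_nc_{nk}\cos n\varphi\,d\varphi$ under the bijection $\varphi\mapsto 2k\sin(\varphi/2)$ from $[0,\pi]$ onto $[0,2k]$.

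Expanding in $r$ shows that all even moments of $\nu$ vanish, so $\nu=0$. Let $k$ be the largest frequency with a nonzero coefficient. Then $\nu=\nu_k$ near $t=2k$. Hence $\sum_nc_{nk}\cos n\varphi$ vanishes on an interval, which is a contradiction.

*Case (M).* A linear relation means that
$$\sum(c_{nk}e_{nk}+\tilde c_{nk}k^2w_{nk}^2)=0,\qquad\sum(c_{nk}k^2w_{nk}^2+\tilde c_{nk}e_{nk})=0 .$$
We have $w_{nk}=\operatorname{Re}\big(e^{ikr}\Pi_{nk}(1/r)\big)$, where $\Pi_{nk}$ is a polynomial of degree exactly $n$. Distinct exponentials are linearly independent over the rational functions, so the coefficient of each $e^{2ikr}$ vanishes in both relations.

In $w_{nk}^2$ this coefficient has degree $2n$ in $1/r$. In $e_{nk}$ it has degree exactly $2n+2$, since its top coefficient carries the factor $n^2+n(n+1)$. Fix $k$, and take the largest $n$ with $(c_{nk},\tilde c_{nk})\ne(0,0)$. The terms in $r^{-2n-2}$ give $c_{nk}=\tilde c_{nk}=0$, which is a contradiction.

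This proves Step 2. Choose the inner layers by Step 1 so that $z(3/2)$ lies in the neighbourhood given by Step 2, and then choose the outer layers by Step 2. The resulting structure has $z(2)=z^{\rm reg}(2)$. ∎

## References

1. H. Ammari, H. Kang, H. Lee, M. Lim, *Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: the conductivity problem*, Comm. Math. Phys. 317 (2013), 253–266.
2. H. Ammari, H. Kang, H. Lee, M. Lim, *Enhancement of near-cloaking. Part II: the Helmholtz equation*, Comm. Math. Phys. 317 (2013), 485–502; arXiv:1110.1922.
3. H. Ammari, H. Kang, H. Lee, M. Lim, S. Yu, *Enhancement of near cloaking for the full Maxwell equations*, SIAM J. Appl. Math. 73 (2013), 2055–2076; arXiv:1212.5685.
4. A.-S. Bonnet-Ben Dhia, L. Chesnel, S. A. Nazarov, *Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions*, arXiv:1410.8382.
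5. L. Chen, Y. Jiang, H. Liu, L. Tao, *Revisiting the borderline between visibility and invisibility in the Calderón problem*, arXiv:2612.17170.
6. C. Conca, R. Orive, M. Vanninathan, *On Burnett coefficients in periodic media*, J. Math. Phys. 47 (2006), 032902.
7. Y. Deng, H. Liu, L. Tao, *Exact high-order GPT cancellation in noncircular multilayers*, arXiv:2609.08924.
8. A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann, *Isotropic transformation optics: approximate acoustic and quantum cloaking*, New J. Phys. 10 (2008), 115024.
9. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
10. R. V. Kohn, H. Shen, M. S. Vogelius, M. I. Weinstein, *Cloaking via change of variables in electric impedance tomography*, Inverse Problems 24 (2008), 015016.
11. H.-M. Nguyen, T. Nguyen, *Approximate cloaking for the heat equation via transformation optics*, arXiv:1811.00396.
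12. A. N. Norris, *Acoustic integrated extinction*, arXiv:1502.07366.
13. L. Oksanen, Rakesh, M. Salo, *Rigidity in fixed angle inverse scattering for Riemannian metrics*, arXiv:2410.06864.
14. S. Rickman, *Quasiregular Mappings*, Springer, 1993.
15. F. Sun, Y. Deng, *Existence and uniqueness of generalized polarization tensors vanishing structures*; see the account in [7, §1].
16. J. Väisälä, *Discrete open mappings on manifolds*, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966), 1–10.
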